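\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\spnewtheorem{thm}[theorem]{Theorem}{\bfseries}{\slshape}
\spnewtheorem{dfn}[theorem]{Definition}{\bfseries}{\rmfamily}
\spnewtheorem{lem}[theorem]{Lemma}{\bfseries}{\slshape}
\spnewtheorem{exam}[theorem]{Example}{\bfseries}{\rmfamily}

\newcommand{\mgu}{\mathrm{mgu}}
\newcommand{\eq}{\approx}
\newcommand{\noteq}{\not\approx}
\newcommand{\rrm}{\mathrm{rm}}
\newcommand{\nm}{\mathrm{nm}}
\newcommand{\nf}{{\downarrow}}
\newcommand{\nlt}{\mathrel{{\prec}\!\!\!{\prec}}}
\newcommand{\RedI}{\mathit{Red}_{\mathrm{I}}}
\newcommand{\RedC}{\mathit{Red}_{\mathrm{C}}}
\newcommand{\gnd}{\mathcal{G}}

\begin{document}
\title{A Short Proof of the (In-)Completeness of Superposition with
Destructive Equality Resolution}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Superposition with Destructive Equality Resolution}
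\institute{}
\maketitle

\begin{abstract}
Waldmann has shown that the Superposition Calculus becomes incomplete if
\textsc{Destructive Equality Resolution} is combined with classical
redundancy, and that completeness can be regained with redundancy criteria
whose orderings depend on a rewrite system. We give a short, self-contained
proof of his completeness theorems, for the same calculi and the same criteria.
It follows the least false closure of a derivation and needs neither a separate
ground calculus nor a lifting theorem. One argument serves for Horn and
non-Horn clauses. We also reduce the incompleteness example to two Horn
clauses.
\end{abstract}

\section{Introduction}

Provers based on the Superposition Calculus (Bachmair and
Ganzinger~\cite{BG94}) may discard a clause whose ground instances follow from
smaller ones. \textsc{Destructive Equality Resolution} (DER) does not fit this
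pattern. It turns $x \noteq t \lor C$, where $x$ does not occur in $t$, into
$C\{x \mapsto t\}$, and this can make ground instances larger. DER is used, for
example, in E (Schulz~\cite{Schulz}), but its effect on completeness was long
unclear (Bentkamp et al.~\cite{BBCW}).

Waldmann~\cite{W24} showed that DER and classical redundancy together are
incomplete. His main result is that superposition is complete for Horn clauses
under a new redundancy criterion that covers DER~\cite[Thm.~23]{W24}. A second
criterion works for arbitrary clauses and covers DER for variables that occur
only in negative literals~\cite[Sect.~5]{W24}. His proof, the only one we know
of, sets up a calculus on ground closures with an extra rule for superposition
below variables, proves it complete, and lifts the result using the saturation
framework of (Waldmann et al.~\cite{WTRB}). This takes twelve lemmas in the
Horn case.

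In this paper we prove completeness directly, from two lemmas. The first lists
three simple properties of the ordering, and the second uses only these to
construct a model. Separately, we verify that the criteria satisfy the usual
axioms and cover DER. Here a single replacement lemma takes the place of
individual arguments for instantiation, superposition, and DER. We take
definitions from \cite{W24} and \cite{WTRB}, but no results.

Several ingredients are known. The orderings, the criteria, and the idea of
choosing rewrite rules term by term are Waldmann's; orderings on closures were
used earlier by Duarte and Korovin~\cite{DK}. The analysis of a least
counterexample is due to Bachmair and Ganzinger~\cite{BG94}. Arguing directly
with irreducible substitutions is familiar from basic calculi (Bachmair et
al.~\cite{BGLS}, Nieuwenhuis and Rubio~\cite{NR}).

\section{Preliminaries}

\subsubsection{Basic Notions.}

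Our terminology for rewriting follows (Baader and Nipkow~\cite{BN}). We write
$+$ for the union of finite multisets. Finite multisets over a well-ordered set
are well-ordered by the multiset extension $<$. We have $A < B$ if and only if
$A + M < B + M$, and $A < \{b\}$ if and only if all elements of $A$ are smaller
than~$b$.

A clause is a finite multiset of literals $s \eq t$ and $s \noteq t$, whose
\emph{sides} $s$ and $t$ are unordered. It is Horn if at most one literal is
positive. An occurrence of a term in a clause has \emph{label} $0$ if it is a
side of a positive literal, label $1$ if it lies strictly inside such a side,
and label $2$ if it lies in a negative literal. For a subterm $t$ of $C$, let
$m_C(t)$ be the largest label of its occurrences. For a side $t$, let $n_C(t)$
be the largest label of its occurrences as a side. By $C[u := v]$ we denote the
result of replacing all occurrences of $u$ in $C$ by $v$. Most general unifiers
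$\sigma$ are idempotent, so $x\sigma\theta = x\theta$ for every
unifier~$\theta$.

We fix a reduction ordering $\succ$ that is total on ground terms. As usual, it
is extended to literals by reading $s \eq t$ as $\{s,t\}$ and $s \noteq t$ as
$\{s,s,t,t\}$, and then to clauses by multiset extension.

By a \emph{rewrite system} $R$ we always mean a set of ground rules $l \to r$
with $l \succ r$ in which no left-hand side is reducible by another rule. Such
a system is convergent. We write $t\nf_R$ or $t\nf$ for normal forms and call a
ground equation true in $R$ if its sides have the same normal form. Let $R_l$
consist of the rules of $R$ whose left-hand sides are smaller than $l$. A term
smaller than $l$ is normalized by $R_l$ alone, and $l$ itself needs at most the
rule for $l$ in addition.

A \emph{closure} $(C \cdot \theta)$ is a clause together with an assignment of
ground terms to its variables, taken up to renaming. Its truth value is that of
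$C\theta$. The set of all closures of clauses in $N$ is $\gnd(N)$. If all of
them are true in some $R$, then the ground terms modulo $R$ form a model
of~$N$. When we consider two closures together, we rename them apart and use a
common~$\theta$.

\subsubsection{The Superposition Calculus.}

We use the inference rules of~\cite{W24}. The right or only premise, always
called $C$, is the \emph{main premise}.

\medskip\noindent
\textsc{Parallel Superposition:}
\[\frac{D' \lor t \eq t' \qquad C}{(D' \lor C[u := t'])\sigma}\]
where $C$ has a literal $L$ of the form $s \eq s'$ or $s \noteq s'$; $u$ is a
non-variable subterm of $s$; $\sigma = \mgu(t \doteq u)$;
$t\sigma \not\preceq t'\sigma$; $s\sigma \not\preceq s'\sigma$;
$(t \eq t')\sigma$ is strictly maximal in $(D' \lor t \eq t')\sigma$; $L\sigma$
is maximal in $C\sigma$, and strictly so if it is positive; and
$C\sigma \not\preceq (D' \lor t \eq t')\sigma$ if $m_C(u) > 0$.

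\medskip\noindent
\textsc{Equality Resolution:}
\[\frac{C' \lor s \noteq s'}{C'\sigma}\]
where $\sigma = \mgu(s \doteq s')$ and $(s \noteq s')\sigma$ is maximal in
$C\sigma$.

\medskip\noindent
\textsc{Equality Factoring:}
\[\frac{C'' \lor q \eq q' \lor s \eq s'}
       {(C'' \lor s' \noteq q' \lor q \eq q')\sigma}\]
where $\sigma = \mgu(s \doteq q)$; $s\sigma \not\preceq s'\sigma$; and
$(s \eq s')\sigma$ is maximal in $C\sigma$.

\medskip
Suppose that a grounding substitution $\theta$ solves the unification problem
of an inference and satisfies its ordering conditions in place of $\sigma$.
Pairing the premises and the conclusion with $\theta$ then gives an
\emph{instance} of the inference. Since $\succ$ is stable under substitutions,
the conditions for $\theta$ imply those for $\sigma$. To exhibit an inference
with an instance, we therefore only have to check~$\theta$.

\subsubsection{Refutational Completeness.}

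Let $\RedC(N)$ and $\RedI(N)$ be the clauses and inferences that are declared
redundant with respect to $N$. A \emph{derivation} is a sequence
$N_0, N_1, \dots$ of clause sets with
$N_i \setminus N_{i+1} \subseteq \RedC(N_{i+1})$. It is \emph{fair} if every
inference from $N_\infty = \bigcup_i \bigcap_{j \geq i} N_j$ lies in some
$\RedI(N_i)$. The calculus is \emph{refutationally complete} if the empty
clause $\bot$ appears in every fair derivation with unsatisfiable $N_0$. For
constant derivations this is static completeness: an unsatisfiable saturated
set contains~$\bot$.

\section{Incompleteness}

A clause is \emph{classically redundant} with respect to $N$ if each of its
ground instances follows from smaller ground instances of clauses in $N$.
Waldmann's counterexample to combining this notion with DER has five clauses,
one of them non-Horn. The same mechanism already works with two Horn clauses.

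\begin{exam}
Take a Knuth-Bendix ordering in which $g$ has weight $3$ and $f$, $h$, $d$, and
the variables have weight $1$. Let
\[C_1 \;=\; f(x,y,y) \eq x, \qquad
  C_2 \;=\; f(x,h(y),z) \noteq f(d,y,d) \,\lor\, g(x) \noteq g(d).\]
The ground instances
\begin{gather*}
f(d,d,d) \eq d, \qquad f(d,h(d),h(d)) \eq d,\\
f(d,h(d),h(d)) \noteq f(d,d,d) \,\lor\, g(d) \noteq g(d)
\end{gather*}
are contradictory, and their terms have weight at most~$6$.

In both clauses the first term is larger than all others, and the sides of the
first literal of $C_2$ are not unifiable. Apart from the tautology $x \eq x$,
the only conclusion of an inference is thus
\[x \noteq f(d,y,d) \,\lor\, g(x) \noteq g(d).\]
Adding it makes the inference redundant. DER replaces it by
$g(f(d,y,d)) \noteq g(d)$. Every ground instance of this clause has a term of
weight at least $7$, so it is larger than the three contradictory instances.
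The clause is therefore classically redundant and may be deleted. We are back
at $\{C_1,C_2\}$ and have performed all inferences without deriving $\bot$.
Neither demodulation nor subsumption was applicable on the way.
\end{exam}

\section{Completeness, Part I: The Horn Case}

\subsection{The Idea}

If $(x \noteq t \lor C)\theta$ is false in $R$, then $x\theta$ and $t\theta$
have the same normal form. Substituting $t$ for $x$ thus causes no new
normalization work, provided that equal subterms are normalized only once.
Waldmann's ordering measures this work.

His criterion depends on a clause set only through the least closure that is
false in each $R$. The least false closure of a whole derivation belongs to a
clause that is never deleted, and its substitution is irreducible. So it
suffices to find one $R$ and one suitable inference from that closure. For this
we do not have to know how the ordering behaves under instantiation, or even
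that conclusions are smaller than premises. These facts are needed only in
Sect.~\ref{ssect:simp}, to show that performing an inference makes it
redundant.

Throughout this section, clauses are Horn.

\subsection{Ordering and Redundancy}

\subsubsection{The Normalization Closure Ordering.}

Let $R$ be a rewrite system, $t$ a ground term, and $m \in \{0,1,2\}$.
Normalize $t$, always contracting the leftmost redex. For each step with a rule
$l \to r$, the multiset $\rrm_R(t,m)$ contains the pair $(l,m)$ if the step is
at the root, and $(l,\max(m,1))$ otherwise.\footnote{%
  In \cite{W24} the steps may be taken in any order. This gives the same
  multiset, since distinct redexes are disjoint and their contractions commute.
  Our proofs use only the leftmost order.}
A root step requires irreducible arguments, so
\begin{align}
\rrm_R(f(t_1,\dots,t_n),m) &= \textstyle\sum_i \rrm_R(t_i,\max(m,1))
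   + \rrm_R(f(t_1\nf,\dots,t_n\nf),m), \label{eq:args}\\
\rrm_R(l,m) &= \{(l,m)\} + \rrm_R(r,m)
   \qquad\text{for } (l \to r) \in R. \label{eq:rule}
\end{align}

\begin{dfn}
\label{dfn:ord}%
Given $R$ and $\theta$, let $\hat t = t\theta$ if $t$ is a variable, and
$\hat t = f(t_1\theta\nf,\dots,t_n\theta\nf)$ if $t = f(t_1,\dots,t_n)$. Define
\begin{equation}
\label{eq:nm}
\nm_R(C \cdot \theta) \;=
  \sum_{t \text{ subterm of } C} \rrm_R(\hat t, m_C(t))
  \;+ \sum_{t \text{ side in } C} \{(t\theta\nf, n_C(t))\},
\end{equation}
where both sums range over distinct terms and pairs are ordered
lexicographically. The well-ordering $\nlt_R$ compares closures
$(C \cdot \theta)$ first by $\nm_R(C \cdot \theta)$ and then by $C\theta$.
Remaining ties are broken by a well-ordering independent of~$R$.\footnote{%
  The further condition that \cite{W24} imposes on the last component is not
  needed here.}
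\end{dfn}

The pairs that $t$ contributes to (\ref{eq:nm}) have first components
$\preceq t\theta$. If $t\theta$ is a left-hand side of $R$, then its proper
subterms are irreducible, so $\hat t = t\theta$.

A closure $(D \cdot \theta) = (D' \lor t \eq t' \cdot \theta)$ \emph{offers}
the rule $l \to r$ if $l = t\theta \succ t'\theta = r$ and $l \eq r$ is
strictly maximal in $D\theta$. A ground literal is larger than $l \eq r$ if it
contains a term larger than $l$ or an occurrence of $l$ with nonzero label.
Hence:
\begin{itemize}
\item[$(*)$]
All terms in $D\theta$ are $\preceq l$, and $l$ occurs there only with
label~$0$. Every ground clause in which $l$ occurs with nonzero label is larger
than $D\theta$.
\end{itemize}

\begin{lem}
\label{lem:ord}%
Let $R$ be a rewrite system.
\begin{itemize}
\item[(a)]
If $x\theta$ is reducible for some variable $x$ of $C$, then
$(C \cdot \theta') \nlt_R (C \cdot \theta)$, where $\theta'$ maps each variable
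$y$ to $y\theta\nf$.
\item[(b)]
If $(D \cdot \theta)$ offers $(l \to r) \in R$ and $C$ has a subterm $u$ with
$u\theta = l$ and $m_C(u) > 0$, then
$(D \cdot \theta) \nlt_R (C \cdot \theta)$.
\item[(c)]
If $l$ is a left-hand side of $R$, then $\nlt_R$ and $\nlt_{R_l}$ agree on the
closures that offer rules with left-hand side~$l$.
\end{itemize}
\end{lem}

\begin{proof}
(a) Passing to $\theta'$ empties the summands for variables in the first sum of
(\ref{eq:nm}) and changes no other summand. Moreover $C\theta' \prec C\theta$.

(b), (c) Let $l$ be a left-hand side of $R$, and let
$(D \cdot \theta) = (D' \lor t \eq t' \cdot \theta)$ offer a rule with
left-hand side $t\theta = l$. As $D$ is Horn, $(*)$ shows that $t$ occurs only
once in $D$ and that $w\theta \prec l$ for all other subterms $w$. Thus
\[\nm_R(D \cdot \theta) = \rrm_R(l,0) + \{(l\nf_R,0)\} + M, \qquad
  \nm_{R_l}(D \cdot \theta) = \{(l,0)\} + M,\]
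with the same multiset $M$, whose first components are smaller than $l$. Only
$M$ depends on the closure, which proves (c). For (b), no element of
$\nm_R(D \cdot \theta)$ exceeds $(l,0)$, whereas $\nm_R(C \cdot \theta)$
contains $(l,m_C(u))$.
\qed
\end{proof}

\subsubsection{Redundancy.}

Let $\mu_R(N)$ be the $\nlt_R$-least closure in $\gnd(N)$ that is false in $R$.
If there is none, let $\mu_R(N) = \infty$, which is larger than all closures.

\begin{dfn}
\label{dfn:red}%
An instance of an inference is \emph{$R$-critical} if its conclusion is false
in $R$ and, in the case of \textsc{Parallel Superposition}, the left premise
offers a rule of $R$ and is $\nlt_R$-smaller than the main premise.

A clause $C$ is in $\RedC(N)$ if $\mu_R(N) \nlt_R (C \cdot \theta)$ for all $R$
and $\theta$ such that $C\theta$ is false in $R$. An inference is in $\RedI(N)$
if $\mu_R(N) \nlt_R (C \cdot \theta)$ for all $R$ and all main premises
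$(C \cdot \theta)$ of its $R$-critical instances.
\end{dfn}

This is Waldmann's lifted criterion with the lifting written out. An instance
fails to be $R$-critical exactly in cases (i), (iii), and (iv) of
\cite[Def.~12]{W24}, and the inequality is case (ii) of
\cite[Defs.~11 and 12]{W24}.

\subsection{Constructing a Candidate Interpretation}

The next proof uses the well-orderings $\nlt_R$ only through
Lemma~\ref{lem:ord}. We write it for arbitrary clauses, so that it also applies
in Sect.~\ref{sect:nonhorn}. For Horn clauses, Case~2 does not arise.

\begin{lem}
\label{lem:critical}%
For every clause set $N$ there is a rewrite system $R$ such that $\mu_R(N)$ is
$\infty$, or $\bot$, or the main premise of an $R$-critical instance of an
inference from~$N$.
\end{lem}

\begin{proof}
We choose the rules of $R$ by well-founded recursion on their left-hand sides.
Suppose that $R_l$ has been determined. If $l$ is $R_l$-reducible, it gets no
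rule. Otherwise, a \emph{candidate} for $l$ is a closure
$(D' \lor t \eq t' \cdot \theta) \in \gnd(N)$ that offers a rule $l \to r$ such
that $D'\theta$ is false in $R_l \cup \{l \to r\}$. If there are candidates, we
add the rule offered by the $\nlt_{R_l}$-least one, called the \emph{producer}
for~$l$. This yields a rewrite system $R$. Each producer is true in $R$, and
its part $D'\theta$ is false in $R$, since by $(*)$ later rules do not apply to
it.

Suppose that $\mu_R(N) = (C \cdot \theta)$ with $C \neq \bot$. Normalizing
$\theta$ preserves the truth value, so by Lemma~\ref{lem:ord}(a) $x\theta$ is
irreducible for all variables $x$ of $C$. Hence all redexes of $C\theta$ lie at
non-variable positions of $C$. Write $C = C' \lor L$, where $L\theta$ is
maximal in $C\theta$ and $L$ has sides $s$ and $s'$ with
$s\theta \succeq s'\theta$.

\smallskip
Case 1: $s\theta = s'\theta$. Since $L\theta$ is false, it is negative. So
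\textsc{Equality Resolution} applies, and its conclusion is false.

\smallskip
Case 2: $s\theta \succ s'\theta$, $L$ is positive, and $C'$ has a literal
$q \eq q'$ with $q\theta = s\theta$ and $q'\theta\nf = s'\theta\nf$. Then
\textsc{Equality Factoring} applies, and its conclusion is false.

\smallskip
Case 3: Otherwise. Then $s\theta \succ s'\theta$. If $L$ is positive, $L\theta$
is strictly maximal, as a second copy would put us in Case~2. We claim that $s$
has a non-variable subterm $u$ such that $u\theta$ has a producer
$(D \cdot \theta) \nlt_R (C \cdot \theta)$.

Case 3.1: $L$ is negative, or a proper subterm of $s\theta$ is reducible. If
$L$ is negative, then $s\theta\nf = s'\theta\nf \prec s\theta$, so $s\theta$ is
reducible. Either way, $s\theta$ contains a redex $u\theta$ with $m_C(u) > 0$,
and the claim follows from Lemma~\ref{lem:ord}(b).

Case 3.2: $L$ is positive, and all proper subterms of $l = s\theta$ are
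irreducible. Then $l$ is $R_l$-irreducible, and $(C \cdot \theta)$ offers
$l \to s'\theta$. Consider the literals of $C'\theta$ in
$R_l \cup \{l \to s'\theta\}$. By $(*)$, those without $l$ contain only smaller
terms, so they are false as they are in $R$. The others have the form
$l \eq q'\theta$ with $q'\theta \prec s'\theta$, and they are false because we
are not in Case~2. Thus $(C \cdot \theta)$ is a candidate for $l$, and $l$ has
a producer $(D \cdot \theta)$. Being true in $R$, the producer differs from
$(C \cdot \theta)$, so it is $\nlt_{R_l}$-smaller. The claim follows with
$u = s$ from Lemma~\ref{lem:ord}(c).

Now \textsc{Parallel Superposition} applies to $(D \cdot \theta)$ and
$(C \cdot \theta)$ at $u$; its last side condition holds by $(*)$. The
conclusion is false, since $D'\theta$ and $C\theta$ are false and
$(u\theta \to t'\theta) \in R$. By the claim, the instance is $R$-critical.
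\qed
\end{proof}

\begin{thm}
\label{thm:horn}%
For Horn clauses, \textsc{Parallel Superposition} and \textsc{Equality
Resolution} are refutationally complete with respect to $(\RedI,\RedC)$.
\end{thm}

\begin{proof}
Let $U$ be the union of the sets $N_i$ of a fair derivation with unsatisfiable
$N_0$. Choose $R$ for $N_\infty$ by Lemma~\ref{lem:critical}. Since $U$ has no
model, $\mu_R(U)$ is a closure $(C \cdot \theta)$ with $C \in U$. No
$\mu_R(N_i)$ is smaller than this closure. Hence $C$ is never deleted, so
$C \in N_\infty$ and $\mu_R(N_\infty) = (C \cdot \theta)$. For the same reason,
no $\RedI(N_i)$ contains an inference that has an $R$-critical instance with
main premise $(C \cdot \theta)$. By fairness there is no such inference from
$N_\infty$. Therefore $C = \bot$.
\qed
\end{proof}

\subsection{Deletion and Simplification}
\label{ssect:simp}

\subsubsection{Replacing a Subterm.}

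We fix $R$ and $\theta$ and omit them from $\nm$ and $\rrm$. The summands in
(\ref{eq:nm}) are monotone in the labels. So we can bound either sum from above
by summing over any list of labeled terms that \emph{covers} the subterms or
the sides, that is, contains each of them with at least its label. In
particular,
\begin{equation}
\label{eq:union}
\nm(C) \;\leq\; \nm(C \lor D) \;\leq\; \nm(C) + \nm(D).
\end{equation}

\begin{lem}
\label{lem:replace}%
Let $u$ be a subterm of $C$, let $m = m_C(u)$, and let $v$ be a term with
$v\theta\nf = u\theta\nf$. Then
\[\nm(C[u := v]) + \rrm(\hat u,m) \;\leq\; \nm(C) + \rrm(v\theta,m).\]
If $C$ contains $u \noteq v$ and $u$ does not occur in $v$, then
$\nm(C[u := v]) < \nm(C)$.
\end{lem}

\begin{proof}
Write $w^* = w[u := v]$. Then $w^*\theta\nf = w\theta\nf$ for all $w$, and
therefore $\widehat{w^*} = \hat w$ for $w \neq u$. Consider three lists.
\begin{itemize}
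\item
The pairs $(w^*,n_C(w))$ for the sides $w$ in $C$. They yield the second sum of
$\nm(C)$.
\item
The pairs $(w^*,m_C(w))$ for the subterms $w \neq u$ of $C$. They yield the
first sum of $\nm(C)$ without the summand $\rrm(\hat u,m)$.
\item
The pair $(v,m)$ and the pairs $(v|_p,\max(m,1))$ for all non-root positions
$p$ of~$v$. By repeated use of (\ref{eq:args}), they yield $\rrm(v\theta,m)$.
\end{itemize}
The first list covers the sides in $C[u := v]$. The third covers the subterm
occurrences within the inserted copies of $v$, and the second covers all
others. This proves the inequality.

Under the additional hypothesis, every subterm $w$ of $v$ satisfies
$w^* = w \neq u$ and $m_C(w) = 2$, so the third list can be dropped. Moreover,
both $u$ and $v$ contribute $(v,2)$ to the first list. Dropping one copy gives
the strict inequality.
\qed
\end{proof}

If $u$ is a variable and $v\theta = u\theta$, the two $\rrm$ terms cancel. An
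idempotent substitution can be applied one variable at a time, so
\begin{equation}
\label{eq:inst}
\nm(C\sigma) \leq \nm(C)
\qquad\text{if $\sigma$ is the mgu of a problem solved by $\theta$.}
\end{equation}
If instead $u\theta \to v\theta$ is a rule, we cancel using (\ref{eq:rule}) and
obtain
\begin{equation}
\label{eq:step}
\nm(C[u := v]) + \{(u\theta,m_C(u))\} \leq \nm(C)
\qquad\text{if } (u\theta \to v\theta) \in R.
\end{equation}

\begin{lem}
\label{lem:decrease}%
The conclusion of an $R$-critical instance is $\nlt_R$-smaller than its main
premise.
\end{lem}

\begin{proof}
For \textsc{Equality Resolution}, $\nm(C'\sigma) \leq \nm(C)$ by
(\ref{eq:inst}) and (\ref{eq:union}), and $C'\theta \prec C\theta$. For
\textsc{Parallel Superposition}, $D'$ is negative, so by $(*)$ all terms in
$D'\theta$ are smaller than $u\theta$. Hence $\nm(D') < \{(u\theta,m_C(u))\}$,
and (\ref{eq:union})--(\ref{eq:step}) give
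$\nm((D' \lor C[u := t'])\sigma) \leq \nm(D') + \nm(C[u := t']) < \nm(C)$.
\qed
\end{proof}

\begin{lem}
\label{lem:criterion}%
The pair $(\RedI,\RedC)$ satisfies the axioms for redundancy criteria
of~\cite{WTRB}:
\begin{itemize}
\item[(i)] If $N$ is unsatisfiable, so is $N \setminus \RedC(N)$.
\item[(ii)] $\RedC$ and $\RedI$ are monotone.
\item[(iii)] Removing a subset of $\RedC(N)$ from $N$ shrinks neither
$\RedC(N)$ nor $\RedI(N)$.
\item[(iv)] Every inference whose conclusion is in $N$ is in $\RedI(N)$.
\end{itemize}
\end{lem}

\begin{proof}
Adding clauses cannot increase $\mu_R(N)$, which gives (ii). Removing redundant
clauses does not change $\mu_R(N)$, because the clause of this closure is not
redundant. This gives (iii). Part (iv) follows from Lemma~\ref{lem:decrease},
since the conclusion of an $R$-critical instance is false in~$R$.

For (i), take a model of $N \setminus \RedC(N)$ and the congruence that it
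induces on ground terms. Call a term \emph{least} if it is the smallest in its
class. As usual, let $R$ rewrite each non-least term whose proper subterms are
all least to the least term of its class. This is a rewrite system that reduces
every non-least term, so it induces the same congruence. Hence
$\mu_R(N) = \mu_R(N \setminus \RedC(N)) = \infty$, and $N$ has a model.
\qed
\end{proof}

\subsubsection{DER.}

Let $E = x \noteq t \lor C$, where $x$ does not occur in $t$. If $E\theta$ is
false in $R$, then $x\theta\nf = t\theta\nf$, so $C\{x \mapsto t\}\theta$ is
false as well. By (\ref{eq:union}) and the second part of
Lemma~\ref{lem:replace},
\begin{equation}
\label{eq:der}
\nm(C\{x \mapsto t\}) \leq \nm(E[x := t]) < \nm(E).
\end{equation}
Thus $C\{x \mapsto t\}$ makes $E$ redundant, and DER is a legal step in a
derivation.

\section{Completeness, Part II: The Non-Horn Case}
\label{sect:nonhorn}

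For arbitrary clauses, Waldmann measures normalization work only in negative
literals. His second ordering can be expressed through the first one. Let $C^-$
and $C^+$ consist of the negative and the positive literals of $C$. The clause
$C^-$ is Horn, and all pairs in $\nm_R(C^- \cdot \theta)$ have label~$2$.

\begin{dfn}
\label{dfn:ord-nh}%
Read a pair $(w,2)$ as $\{w,w\}$ and a ground literal $s \eq s'$ as $\{s,s'\}$,
and compare these by the multiset extension of $\succ$. Let
\[\nm'_R(C \cdot \theta) = \nm_R(C^- \cdot \theta) + C^+\theta.\]
In this section, $\nlt_R$ and $(\RedI,\RedC)$ are given by
Defs.~\ref{dfn:ord} and~\ref{dfn:red} with $\nm'_R$ in place of $\nm_R$.
\end{dfn}

\begin{lem}
\label{lem:nh}%
With this ordering, Lemmas \ref{lem:ord} and~\ref{lem:decrease} hold for
arbitrary clauses.
\end{lem}

\begin{proof}
If a closure offers $l \to r$, then by $(*)$ its negative literals contain only
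terms smaller than $l$. So its $\nm'$ is the same for $R$ and $R_l$, and
$\{l,r\}$ is its strictly largest element. The first fact gives
Lemma~\ref{lem:ord}(c). The second gives (b), since there $\nm'(C)$ contains
$\{l,l\}$ or a positive literal with a side larger than~$l$. In (a), neither
summand of $\nm'$ grows, and $C\theta' \prec C\theta$.

We turn to Lemma~\ref{lem:decrease}. Inequalities (\ref{eq:union}) and
(\ref{eq:inst}) hold for both summands of $\nm'$. This settles
\textsc{Equality Resolution} as before and lets us ignore $\sigma$ in the other
rules.

\textsc{Equality Factoring} replaces $s \eq s'$ by $s' \noteq q'$. By
maximality, $q'\theta \preceq s'\theta \prec s\theta$. Hence all elements of
$\nm'(s' \noteq q')$ are smaller than the removed element
$\{s\theta,s'\theta\}$.

For \textsc{Parallel Superposition} with the rule $l \to r$, we have to show
$\nm'(D') + \nm'(C[u := t']) < \nm'(C)$. All elements of $\nm'(D')$ are smaller
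than $\{l,r\}$, and replacing $u$ by $t'$ increases no literal of $C^+\theta$.
If $u$ occurs in $C^-$, the inequality follows from (\ref{eq:step}) for $C^-$,
as $\{l,r\} < \{l,l\}$. Otherwise $C^-$ is unchanged, $L$ is positive, and
$L\theta$ is replaced by a smaller literal. It then suffices to show
$\{l,r\} \leq L\theta$. Both premises offer rules, so these are the largest
elements of their multisets, and the left premise of a critical instance is the
smaller one.
\qed
\end{proof}

\begin{thm}
\label{thm:nonhorn}%
For arbitrary clauses, \textsc{Parallel Superposition}, \textsc{Equality
Resolution}, and \textsc{Equality Factoring} are refutationally complete with
respect to $(\RedI,\RedC)$. This pair is a redundancy criterion, and it covers
DER whenever the eliminated variable occurs in no positive literal.
\end{thm}

\begin{proof}
By Lemma~\ref{lem:nh}, the proofs of Lemma~\ref{lem:critical},
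Thm.~\ref{thm:horn}, and Lemma~\ref{lem:criterion} apply unchanged. A DER step
of the stated kind leaves the positive literals as they are, and (\ref{eq:der})
applies to the negative ones.
\qed
\end{proof}

\section{Discussion}

We have obtained both completeness theorems of \cite{W24} from one argument,
which works for any family of well-orderings with the three properties of
Lemma~\ref{lem:ord}. The two variants of the calculus mentioned in \cite{W24}
require only local changes.

With selection functions, we admit as candidates only closures without selected
literals, and we take $L$ to be a selected literal if there is one. Such a
literal is negative and leads to Case 1 or~3.1 of Lemma~\ref{lem:critical}.
Maximality of a negative literal was used only as a side condition of the
rules.

With \textsc{Ordered Factoring} and \textsc{Merging Paramodulation} in place of
\textsc{Equality Factoring} (see \cite[Sect.~2]{W24}), only Case~2 changes. If
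$L\theta$ is not strictly maximal, we factor. Otherwise
$q'\theta \prec s'\theta$, so $s'\theta$ is reducible, and \textsc{Merging
Paramodulation} from a producer applies, using a rule of $R$. The conclusion is
false in both cases. Both rules remove $L\theta$ from $\nm'$ and add only
smaller elements, so Lemma~\ref{lem:decrease} remains true.

As the criteria are unchanged, so are their limits. We do not settle Waldmann's
question whether DER can be combined with unrestricted demodulation and
first-order subsumption, or applied to variables in positive literals of
non-Horn clauses. For a positive answer, it would suffice to find orderings
that justify these operations and satisfy Lemmas \ref{lem:ord}
and~\ref{lem:decrease}.

\end{document}
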